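# A pinched 2-sheeted torus whose hull has no analytic structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Słodkowski, if a compact set over the unit circle has connected fibers, then its polynomial hull over the open disc is a union of holomorphic graphs. We show that with two components all analytic structure can disappear. We construct a 2-sheeted torus, smooth and totally real except at one pinch point, whose hull over the open disc is nonempty and contains no holomorphic disc.

## 0. Introduction

Let $Y$ be a compact set in the cylinder $S^1\times\mathbb C$, with fibers $Y_z$. Over the circle, its polynomial hull $\hat Y$ merely fills the holes of the fibers. The problem is to understand the part $\hat Y|_D$ lying over the open unit disc $D$. We say that a set has *analytic structure* if it contains the image of a nonconstant holomorphic disc, however small.

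For connected fibers the answer is complete. After the convex case [4],[14] and work of Forstnerič [9], Słodkowski [16] proved that $\hat Y|_D$ is a union of holomorphic graphs over $D$. No regularity of $Y$ is needed, and this is the source of his extension theorem for holomorphic motions [17]. At the other extreme, Wermer [20] built a set with Cantor fibers for which $\hat Y|_D$ is nonempty and has no analytic structure (see also [18],[8],[5], and [10],[2] for fibers in $\mathbb C^2$).

In between lie the fibers with finitely many components. For two components, Whittlesey [21] found Riemann surfaces in certain hulls. Duval and Lawrence [7] proved that the hull of a smooth 2-sheeted torus of winding number 1 is a union of discs. One could therefore hope that a bound on the number of components always forces some analytic structure. We show that this fails for two components, even when all fibers but one move smoothly.

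Call *pinched 2-sheeted torus* a compact set $M\subset S^1\times\mathbb C$ whose fiber over $1$ is a point, and whose other fibers are pairs of smooth Jordan curves, exterior to each other and moving smoothly with $z$. Away from one point it is a smooth totally real surface. As in [7], its *vertical filling* is obtained by filling in these curves. It has the same hull as $M$.

**Theorem.** *There is a pinched 2-sheeted torus $M$ such that $\hat M|_D$ projects onto $D$ and has no analytic structure. Moreover, its vertical filling contains a compact set $S$ whose fibers over $z\neq1$ are pairs of disjoint smooth arcs moving smoothly with $z$, and such that $\hat S|_D$ still projects onto $D$.*

Thus $S$ is a smooth totally real surface with boundary except at a single point, its hull is nontrivial, and this hull contains no holomorphic disc at all. By contrast, the hull of a closed totally real surface in $\mathbb C^2$ always contains a disc [1]. Nontrivial hulls without discs were known for smooth surfaces in $\mathbb C^3$ [12] and for irregular compact subsets of a torus in $\mathbb C^2$ [3].

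The singular fiber is essential to our construction. For everywhere smooth tori we obtain only a quantitative statement: for each $r>0$ there are two disjoint smooth 1-sheeted tori whose joint hull projects onto $\overline D$, yet contains no holomorphic graph over any disc of radius $r$ (see §2 c)).

As in Wermer's example, the hull is a limit of more and more ramified curves. His recursion $P\mapsto P^2-R$ is replaced here by $(P,Q)\mapsto(Q,PQ-R)$. The new difficulty is to join the many boundary points of such a curve into only two connected sets, without enlarging the hull. We do this with trees which spin infinitely often as $z$ approaches $1$.

The following example shows the mechanism. View $D$ as the upper half-plane. A bounded holomorphic function $h$ with $h(x)\in\mathbb Re^{-ix}$ for all large $x$ vanishes identically. So a segment turning clockwise at constant speed contributes no more to the hull than its center. Each edge of our trees turns clockwise in this sense, when seen through a suitable holomorphic function.

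Section 1 sets up the tools and Section 2 contains the construction.

## 1. Background

We identify $D$ with the half-plane $H=\{\zeta=x+iy,\ y>0\}$ through $z=(\zeta-i)/(\zeta+i)$. So $S^1\setminus\{1\}$ becomes $\mathbb R$. Let $\mathcal A$ be the algebra of bounded holomorphic functions on $\{y>-1/2\}$. It contains $z$, and $e^{ic\zeta}$ for $c>0$.

Throughout, $E$ is a closed subset of $\mathbb R\times\{|w|\le2\}$. We make it compact by adding the disc $\{|w|\le2\}$ over $z=1$, and write $\hat E$ for the resulting hull. We denote by $X=X(E)$ the closure of $\hat E|_D$ in $\{y\ge0\}\times\mathbb C$. Smooth means $C^\infty$.

### a) Polynomial hull

We refer to [19] for generalities. If $K\subset S^1\times\mathbb C$ is compact and $|z|=1$, the fiber of $\hat K$ over $z$ is the hull of $K_z$. In particular $X_x\subset E_x$ whenever $E_x$ does not separate the plane.

**Maximum sets.** A closed subset $Z$ of an open set $\Omega\subset\mathbb C^2$ is a *maximum set* if it has the following property. For every compact $B\subset\Omega$, every continuous plurisubharmonic function near $Z\cap B$ reaches its maximum over $Z\cap B$ on $\partial B$. By Rossi's local maximum principle, $\hat K\setminus K$ is a maximum set in $\mathbb C^2\setminus K$ (see [19],[15]).

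The definition shows that this property passes to local Hausdorff limits and to images under proper holomorphic maps. If $Z$ is a maximum set only off a closed set $\Sigma$, the maximum is reached on $\partial B\cup\Sigma$.

It follows that for $G$ holomorphic on $D\times\mathbb C$, the maximum of $\log|G|$ on the fibers of $\hat K$ is subharmonic on $D$, or identically $-\infty$. For $G\in\mathcal A[w]$ we put
$$m_G(\zeta)=\max_{X_\zeta}\log|G|,\qquad \|G\|=\limsup_{x\to+\infty}\ \max_{X_x}|G|.$$
The function $m_G$ is upper semicontinuous and bounded above on $\{y\geq0\}$. Hence it is dominated by the Poisson integral of its values on $\mathbb R$.

**Semicontinuity.** If all limit points of a sequence of sets $E_j$ lie in $E$, then all limit points of the $\hat E_j$ lie in $\hat E$. This is immediate from the definition of the hull.

**Convex fibers.** We use the following theorem of Alexander–Wermer [4] and Słodkowski [14]. If a compact set $K\subset S^1\times\mathbb C$ has convex fibers, then each point of $\hat K|_D$ lies on the graph of a bounded holomorphic function $h$ with $h(z)\in K_z$ almost everywhere on $S^1$.

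### b) Hopf lemma

If a holomorphic function on $H$, smooth up to $\mathbb R$, reaches its maximal modulus at a real point, then its argument cannot have negative derivative there. We need this for maximum sets. The argument is in the spirit of the removability theorems of Jöricke [13] and Duval [6].

Take coordinates $(\zeta,\omega)$ near the origin of $\mathbb C^2$. Let
$$\Sigma=\{y=0,\ \operatorname{Im}\omega=\alpha(x,\operatorname{Re}\omega)\},$$
where $\alpha(x,\ell)$ is smooth, $\alpha(0)=0$ and $\partial_x\alpha(0)<0$.

*Let $Z$ be closed in a neighborhood of the origin, contained in $\{y\ge0,\ \operatorname{Re}\omega\le0\}$, and a maximum set off $\Sigma$. Then $Z\subset\Sigma$ near the origin.*

**Blowing up.** Put $a=-\partial_x\alpha(0)>0$, $\kappa=\partial_\ell\alpha(0)$ and $\tau=(\omega+ia\zeta)/(1+i\kappa)$. In the coordinates $(\zeta,\tau)$ the tangent plane of $\Sigma$ at the origin is $\mathbb R^2$. Let $Z_0$ be a Hausdorff limit of dilates $t_jZ$, with $t_j\to\infty$. It is a maximum set off $\mathbb R^2$, and on it
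$$y\ge0,\qquad\operatorname{Re}\big((1+i\kappa)\tau\big)\le-ay.$$
We claim that $Z_0\subset\mathbb R^2$ near the origin.

Indeed, consider $\lambda=\tau-\zeta^2$, which is real on $\mathbb R^2$. For $r$ small we have on $Z_0\cap\{|\zeta|\le r\}$
$$\operatorname{Re}\big((1+i\kappa)\lambda\big)\le-ay-x^2+y^2+2\kappa xy\le-|\zeta|^2.$$
So for $\delta$ small the set $Z_1=Z_0\cap\{|\zeta|\le r,\ |\lambda|\le\delta\}$ avoids $\{|\zeta|=r\}$.

Apply the maximum principle to $-\log|\lambda-\lambda_0|$, for $\lambda_0\notin\lambda(Z_1)$. It shows that $\lambda(Z_1)$ has no boundary point in the two half-discs $\{|\lambda|<\delta,\ \pm\operatorname{Im}\lambda>0\}$. By the inequality above, it contains neither of them. Hence it avoids both, and $\lambda$ is real on $Z_2=Z_1\cap\{|\lambda|\le\delta/2\}$.

Now take $\lambda_0$ real with $|\lambda_0|<\delta/2$. For $N$ large, the pluriharmonic function $y-N\operatorname{Re}\big((\lambda-\lambda_0)^2\big)$ is nonpositive on $\mathbb R^2$ and on $Z_2\cap\{|\lambda|=\delta/2\}$. So it is nonpositive on $Z_2$. Thus $y=0$ on $Z_2\cap\{\lambda=\lambda_0\}$, which proves the claim.

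**Back to $Z$.** We use the plurisubharmonicity of the squared distance, as in [11]. Let $B$ be a closed ball around the origin with $Z_0\cap B\subset\mathbb R^2$, and let $d_j$ be the distance to $t_j\Sigma$. Then $d_j^2$ converges in $C^2(B)$ to the strictly plurisubharmonic function $y^2+(\operatorname{Im}\tau)^2$.

Fix a smooth function $\chi\ge0$ of small $C^2$ norm, vanishing near the origin and positive on $\partial B$. For $j$ large, $d_j^2-\chi$ is plurisubharmonic near $B$, and nonpositive on $t_j\Sigma$ and on $t_jZ\cap\partial B$. So it is nonpositive on $t_jZ\cap B$. This gives $t_jZ\subset t_j\Sigma$ near the origin and proves the lemma.

### c) Clockwise sets

Let $G\in\mathcal A[w]$ be nonconstant on the fibers over $\mathbb R$. Consider a subset $T$ of $\mathbb R\times\mathbb C$ on which $G$ does not vanish. We call it *clockwise for $G$* if for each compact interval $J$ there are $c,C>0$ with the following property. Every point of $T$ with $x\ge C$ and $\log|G|\in J$ has a neighborhood in $T$ on which $\arg G=\alpha(x,\log|G|)$, where $\alpha(x,\ell)$ is smooth and
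$$-C\le\partial_x\alpha\le-c,\qquad|\partial_\ell\alpha|\le Cx.$$
The second inequality allows the fibers to spiral more and more as $x$ grows.

**Confinement.** *Let $\rho>0$. If the part of $X$ lying over $\mathbb R$ and in $\{|G|>\rho\}$ is clockwise for $G$, then $\|G\|\le\rho$.*

Suppose instead that $L=\log\|G\|>\log\rho$. Take the constants $c,C$ of $J=[L-1,L+1]$ and fix $\eta>0$ with $2C\eta<c/2$. Choose $x_j\to+\infty$ with $m_G(x_j)\to L$. Over the rectangle
$$\Pi_j=\{|\log(x/x_j)|\le1/\eta,\ 0\le y\le1\}$$
consider
$$G_j=G\,\exp\big(ic\zeta/2-\eta^2\log^2(\zeta/x_j)\big).$$
As $j\to\infty$ we have, uniformly,
$$\log|G_j|=\log|G|-cy/2-\eta^2\log^2(x/x_j)+o(1).$$
The Poisson bound gives $m_G\le L+o(1)$ on $\Pi_j$. So on $X$ we have $\log|G_j|\le L-\min(c/2,1)+o(1)$ over the top and the lateral sides, while the value $L+o(1)$ is taken over $x_j$. For $j$ large, the maximum of $|G_j|$ on $X|_{\Pi_j}$ is therefore reached at a point $q$ over the interior of the base, and $\log|G(q)|=L+o(1)$.

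Put $\omega=\log(G_j/G_j(q))$. The map $(\zeta-\zeta(q),\omega)$ is proper from a small neighborhood of $q$ onto a neighborhood of the origin. The image of $X$ lies in $\{y\ge0,\ \operatorname{Re}\omega\le0\}$ and is a maximum set in $\{y>0\}$. Over the real axis it satisfies
$$\operatorname{Im}\omega=\alpha\big(x,\ \operatorname{Re}\omega+\log|G_j(q)|+\eta^2\log^2(x/x_j)\big)+cx/2+\text{const}.$$
The derivative in $x$ of the right-hand side is at most $-c+2C\eta+c/2<0$. By the Hopf lemma, $X$ lies over $\mathbb R$ near $q$. This is impossible, since $X$ is the closure of its part over $H$.

**Rigidity.** *Let $F\in\mathcal A[w]$. If $Fe^{ix}$ is real on $X_x$ for all $x>x_0$, then $F$ vanishes on $X$.*

Indeed, let $C$ bound $|F|$ on $X$. Let $K$ be the compact set whose fiber is the segment $[-C,C]e^{-ix}$ for $x>x_0$, and the disc of radius $C$ over the rest of the circle. Apply the Poisson bound to the functions $p(z,F)$, with $p$ a polynomial. It shows that $(z,F)$ maps $X|_H$ into $\hat K$.

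Since $K$ has convex fibers, each image point lies on the graph of a bounded holomorphic function $h$ such that $g=he^{i\zeta}$ is real almost everywhere on $(x_0,\infty)$. By reflection $g$ extends to the half-plane $\{x>x_0\}$, with $|g|\le Ce^{-|y|}$. So $g$ is bounded there, and $\int\log|g|\,dy/(1+y^2)=-\infty$ on vertical lines. Hence $g=0$ and $h=0$.

**Strands.** Call a monic polynomial $F\in\mathcal A[w]$ *separated* if its discriminant is bounded away from $0$ on $\mathbb R$. Its roots are then bounded holomorphic functions $\sigma$ on a strip $\{|y|<\delta\}$, with mutual distances bounded below. These are its *strands*.

A *unit* near $\sigma$ is a holomorphic function on some tube $\{|y|<\delta,\ |w-\sigma|<\delta\}$ which is bounded and bounded away from $0$. By the Cauchy estimates, its logarithm has bounded derivatives on smaller tubes.

**Branches.** Suppose that near $\sigma$ the function $G$ is a unit times $(w-\sigma)^p$, with $p\ge1$. For small $\rho$, the region $\{\rho\le|G|\le2\rho\}$ near $\sigma$ is a family of annuli, on which $G$ is an unramified covering of a round annulus. A *branch* is a family of arcs crossing such annuli, given on the universal cover by an equation $\arg G=\alpha(x,\log|G|)$.

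Two clockwise branches $\alpha_0,\alpha_1$ can always be *joined* across the annuli. Indeed both functions are $O(x)$. So if $\chi$ is a cutoff function, then
$$(1-\chi(\ell))\,\alpha_0+\chi(\ell)\,\alpha_1$$
is again a clockwise branch.

**Fast rays.** To pass from one function $G$ to another we use the *fast ray*
$$w=\sigma(x)+se^{-iNx},\qquad 0<s\le s_0.$$
For $s_0$ small and $N$ large it is a clockwise branch for any given $G$ as above.

To see this, write $\log G=f(x,\theta)$ with $\theta=\log(w-\sigma)$. Then $f_\theta=p+O(s)$ and $f_x=O(1)$, independently of $N$. Along the ray $d\theta=ds/s-iN\,dx$, so
$$\operatorname{Im}(1/f_\theta)\,d\ell+\operatorname{Re}(1/f_\theta)\,d\alpha=\big(-N+\operatorname{Im}(f_x/f_\theta)\big)\,dx.$$
This gives the required inequalities. On a fixed range $0<s_1\le s\le s_0$ they persist when $G$ is perturbed slightly and uniformly on the tube. So does the description of the annuli.

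## 2. Proof of the theorem

**Sketch.** We construct curves $Z_k=\{F_k=0\}$, each very close to the previous one, which contain no graph over smaller and smaller discs. With each of them comes a *funnel*. This is a family of pairs of trees through the strands, defined for large $x$, which forces the hull into $Z_k$. We then start from two tubes turning around each other, and squeeze them around the $k$-th funnel over a long and remote interval $I_k$. Finally we pinch the fiber over $1$.

**Reduction.** Let $\Psi(z,w)=(z,(1-z)w)$. For any compact $K\subset S^1\times\mathbb C$ we have
$$\widehat{\Psi(K)}|_D=\Psi(\hat K|_D).$$
One inclusion holds because $\Psi$ is polynomial. For the other, take a polynomial $p$ of degree $d$. Let $u(z)$ be the maximum of $\log|p(z,w/(1-z))|$ on the fiber of $\widehat{\Psi(K)}$. Then $u+d\log|1-z|$ is subharmonic and bounded above. Away from $1$ its boundary values are at most $\log\max_K|p|+d\log|1-z|$. Since $\log|1-z|$ is the Poisson integral of its boundary values, we get $u\le\log\max_K|p|$, as required.

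Call *tube* a smooth family of smoothly bounded closed discs over $\mathbb R$, and *ribbon* a smooth family of smooth arcs over $\mathbb R$. It is now enough to construct a pair of disjoint tubes $Y\subset\mathbb R\times\{|w|\le2\}$ and a pair of disjoint ribbons $S\subset Y$ such that $\hat Y|_D$ has no analytic structure and $\hat S|_D$ projects onto $D$. Their images under $\Psi$ give the theorem, with $M$ the fiberwise boundary of $\Psi(Y)$.

We start from
$$P_0=w-e^{i\zeta},\qquad P_1=w+e^{i\zeta},\qquad F_0=P_0P_1,$$
and from the pair of tubes $Y_0=\{|F_0|\le1/2\}$ over $\mathbb R$.

### a) Funnels

**Mutation.** Let $P,Q\in\mathcal A[w]$ be monic of degrees $m,n\ge1$, and put $F=PQ$. We call $(P,Q)$ *admissible with exponent $c>0$* if

- $F$ is separated, and $\sup|F_0|<1/2$ on its strands over $\mathbb R$;
- $P-w^m$ and $Q-w^n$ are divisible by $e^{ic\zeta}$ in $\mathcal A[w]$.

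The pair $(P_0,P_1)$ is admissible with exponent $1$.

Take a polynomial $b(z,w)$ of degree less than $n$ in $w$, with $b(1,\cdot)=1$ and with no zero on the strands of $Q$ over $\mathbb R$. For $\epsilon>0$ small put
$$c'=\frac c{4n},\qquad R=\epsilon e^{ic'\zeta}b,\qquad P'=PQ-R,\qquad F'=QP'.$$
Near each strand $\sigma$ of $F$, the polynomial $P'$ has exactly one root
$$\sigma'=\sigma+\frac{R(\zeta,\sigma)}{\partial_wF(\zeta,\sigma)}+O(\epsilon^2).\tag{1}$$
So the strands of $P$ are slightly displaced, while each strand of $Q$ acquires a neighbor. As $b$ is bounded below on the strands of $Q$ over $\mathbb R$, the polynomial $F'$ is separated. Hence $(Q,P')$ is admissible with exponent $c'$.

**Definition.** A *funnel* for $F$ is a closed set $T$ over a half-line $\{x\ge x_0\}$ with the following properties.

1. Its fibers consist of two piecewise smooth trees moving smoothly with $x$, one in each tube of $Y_0$, and $\sup_T|F_0|<1/2$.
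2. For small $\rho$ we have $T\cap\{|F|\le\rho\}=\{Fe^{ix}\in[0,\rho]\}$.
3. For small $\rho>0$ and any $X=X(E)$, if $X_x\subset T_x\cup\{|F|\le\rho\}$ for large $x$, then $\|F\|\le\rho$.

For instance $\{F_0e^{ix}\in[0,1/4]\}$ is a funnel for $F_0$, by confinement.

Funnels control the hull: *if $E_x\subset T_x$ for large $x$, then $\hat E|_D\subset\{F=0\}$.* Indeed, trees do not separate the plane, so $X_x\subset T_x$ for large $x$. Property 3 gives $\|F\|=0$. By property 2, $Fe^{ix}$ is then real on $X_x$ for large $x$, and rigidity applies.

The heart of the proof is the following claim.

*If $F$ has a funnel $T$, then $F'$ has a funnel $T'$ for all small $\epsilon$.*

We keep $T$ away from the strands of $F$ and rebuild its ends. Three functions will confine the hull in turn: first $F$, then an intermediate function $G$, and finally $F'$. All constructions take place for large $x$.

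**The intermediate function.** By admissibility,
$$U=(P^n-Q^m)\,e^{-ic\zeta}$$
belongs to $\mathcal A[w]$. It is a unit near each strand of $F$, because one of $P,Q$ vanishes there and the other is bounded below. We put
$$G=U\,F'^{\,n}.$$
As $\epsilon\to0$ it converges uniformly near the strands to $G_0=U(PQ^2)^n$. Near each strand $\sigma$ of $F$, this limit is a unit times a power of $w-\sigma$.

**Outer part.** Fix $\rho$ so small that properties 2 and 3 of $T$ hold up to $2\rho$. We also require that $\{|F|\le2\rho\}$ consist of small discs around the strands, in which fast rays of some speed $N$ are clockwise branches for both $F$ and $G_0$. From now on we work inside these discs.

Choose $\rho_1$ such that $|G_0|\le3\rho_1$ implies $|F|<\rho/4$. For small $\epsilon$, the fast rays remain clockwise branches for $G$ in $\{|G|\ge\rho_1\}$, and $|G|\le2\rho_1$ implies $|F|<\rho/4$.

In $\{|F|\ge\rho\}$ we let $T'=T$. Across $\{\rho/2\le|F|\le\rho\}$ we join the rays of $T$ to the fast rays, as clockwise branches for $F$. We then follow the fast rays down to $|G|=2\rho_1$.

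**Middle part.** We first place a tree in each disc of $\{|G|\le2\rho_1\}$.

Near a strand of $P$, the function $G$ is the $n$-th power of a coordinate vanishing on the displaced strand. We take one of the rays $\arg G=-x$.

Near a strand of $Q$ there are now two strands to reach. Use $v=F$ as a coordinate in the fibers. Since $PF'=F(F-R)$, we have
$$G=\big(v(v-R)\big)^n\,e^{-ic\zeta}\,\big(1-Q^m/P^n\big).$$
So $G=\Gamma^n$, where
$$\Gamma=v(v-R)\,e^{-ic\zeta/n}\,(1+O(v))$$
and the last factor does not depend on $\epsilon$. For small $\epsilon$, the function $\Gamma$ maps our disc two-to-one onto a round disc, with a single critical point.

To compute the critical value $\gamma$, substitute $v=\epsilon e^{ic'\zeta}v'$. For bounded $v'$ we get
$$\Gamma=\epsilon^2e^{-ic\zeta/(2n)}\,v'(v'-b)\,(1+O(\epsilon)).$$
As $b\to1$ when $x\to+\infty$, it follows that
$$\gamma(\zeta)=-\tfrac14\,\epsilon^2e^{-ic\zeta/(2n)}\,\big(1+O(\epsilon)+o(1)\big).$$
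This holds on a strip whose width does not depend on $\epsilon$, and $\gamma$ is holomorphic there. By the Cauchy estimates,
$$\partial_x\arg\gamma=-\frac c{2n}+O(\epsilon)+o(1).$$
So for $\epsilon$ small and $x$ large, the critical value turns clockwise at a definite speed.

The preimage under $\Gamma$ of the radius through $\gamma(x)$ is a cross centered at the critical point. Two of its arms end at the two strands of $F'$, and the other two go to the boundary of the disc. We delete one of the latter and get a tripod. On it $\arg G=n\arg\gamma(x)$. So away from the strands it is clockwise for $G$, including at its center.

We use these rays and tripods in $\{|G|\le\rho_1\}$. Across $\{\rho_1\le|G|\le2\rho_1\}$ we join them to the fast rays, as clockwise branches for $G$.

**Inner part.** Now $\epsilon$ is fixed. Near each strand $\sigma'$ of $F'$, the function $G$ is a unit times $(w-\sigma')^n$, and exactly one branch ends at $\sigma'$. Choose $\rho_2$ so small that $\{|G|\le\rho_2\}$ consists of discs around these strands, in which fast rays of some speed $N'$ are clockwise branches for both $G$ and $F'$. Then choose $\rho_3$ with
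$$\{|F'|\le2\rho_3\}\subset\{|F|<\rho/4,\ |G|<\rho_2/4\}.$$

Across $\{\rho_2/2\le|G|\le\rho_2\}$ we join the previous branches to these new fast rays, as clockwise branches for $G$. We follow the fast rays down to $|F'|=2\rho_3$. Across $\{\rho_3\le|F'|\le2\rho_3\}$ we join them to the rays $\arg F'=-x$, as clockwise branches for $F'$. We follow the latter down to the strands. This completes $T'$.

**Verification.** Each end of $T$ has been replaced by an arc or a tripod inside its own small disc. So $T'$ satisfies property 1 if $\rho$ was chosen small enough. Property 2 holds by construction.

For property 3, let $\rho'\le\rho_3$ and suppose that $X_x\subset T'_x\cup\{|F'|\le\rho'\}$ for large $x$. This set is contained in $T_x\cup\{|F|\le\rho\}$. Since $T$ is a funnel, $\|F\|\le\rho$. We now apply confinement three times.

- For large $x$ we have $X_x\subset\{|F|<2\rho\}$. There $T'$ is clockwise for $F$ wherever $|F|>\rho/4$. So $\|F\|\le\rho/4$.
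- Hence $X_x\subset\{|F|<\rho/2\}$ for large $x$. There $T'$ is clockwise for $G$ wherever $|G|>\rho_2/4$. So $\|G\|\le\rho_2/4$.
- Hence $X_x\subset\{|F|<\rho/2,\ |G|<\rho_2/2\}$ for large $x$. There $T'$ is clockwise for $F'$ wherever $|F'|>\rho'$. So $\|F'\|\le\rho'$.

This proves the claim.

### b) The tubes and the ribbons

We construct inductively:

- admissible pairs $(P_k,P_{k+1})$, each a mutation of the previous one, such that $F_k=P_kP_{k+1}$ has a funnel $T_k$;
- decreasing pairs of tubes $Y_k$, equal to $Y_0$ outside a compact interval;
- pairs of ribbons $S_k$, one in the interior of each tube of $Y_k$, containing the strands of $F_k$ away from their edges.

We start with $S_0=\{F_0e^{ix}\in[-1/4,1/4]\}$. Write $V_k=\{P_k=0\}$ and $Z_k=V_k\cup V_{k+1}$ for the curves over $D$. As $F_k$ is separated, $V_k$ and $V_{k+1}$ have no common component. Step $k$ produces $P_{k+2}=P_kP_{k+1}-R_k$. We have to choose its polynomial $b_k$, and then its parameter $\epsilon_k$.

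Fix a basis $(\Delta_j)_{j\ge0}$ of the topology of $D$ made of relatively compact discs. Steps $4j,\dots,4j+3$ are devoted to $\Delta_j$. Pick two distinct points $a,a'\in\Delta_j$, and define $(a_k,a'_k)$ for these four steps as
$$(a,a'),\quad(a,a'),\quad(a',a),\quad(a,a').$$

**Choice of $b_k$.** Let $J=[-k-1,k+1]$. Over a neighborhood of $J$, take smooth fiber coordinates $(s,t)$ near each strand $\sigma$ of $F_k$, in which $\sigma=(0,0)$ and $S_k=\{t=0\}$. In addition to the conditions of a mutation, we require that
$$b_k(a_k,\cdot)=0,\qquad b_k(a'_k,\cdot)=1.$$
We also require that, over $J$ and along each strand of $P_{k+1}$, the vector $e^{ic'x}b_k/\partial_wF_k$ be as $C^{k+1}$-close to $\partial/\partial s$ as we wish.

Such a polynomial exists. Lagrange interpolation in $w$ gives an exact solution of the last requirement, whose coefficients are smooth functions on an arc of $S^1$. We approximate them by polynomials in $z$ taking the prescribed values at the three points $1,a_k,a'_k$, which lie off this arc. Finally we add $\mu(z-1)(z-a_k)(z-a'_k)$ with $\mu$ small. The values of $\mu$ giving a zero on a strand over $\mathbb R$ lie on finitely many smooth curves, so they can be avoided.

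**Removing graphs.** *Suppose that every holomorphic graph over $\Delta_j$ contained in one of $V_k,V_{k+1}$ meets the other over $a'_k$. Then for small $\epsilon_k$ the curve $V_{k+2}$ contains no graph over $\Delta_j$.*

If not, by Montel's theorem such graphs converge, along a sequence $\epsilon_k\to0$, to a graph contained in $V_k$ or $V_{k+1}$. On this limit the other polynomial has an isolated zero over $a'_k$. By Hurwitz's theorem, $P_kP_{k+1}$ vanishes on the approximating graphs over points tending to $a'_k$. But there $P_kP_{k+1}=R_k$, so $b_k$ vanishes at these points. This contradicts $b_k(a'_k,\cdot)=1$.

Now let $k=4j$. Over $a$ we have $P_{k+2}=P_kP_{k+1}$ and $P_{k+3}=P_kP_{k+1}^2$. So $V_{k+2}$ and $V_{k+3}$ have the same fiber over $a=a'_{k+2}$. For small $\epsilon_{k+2}$, the curve $V_{k+4}$ therefore contains no graph over $\Delta_j$.

Next, over $a'=a'_{k+3}$ we have $P_{k+4}=P_{k+2}P_{k+3}$. So every graph in $V_{k+3}$ meets $V_{k+4}$ there. For small $\epsilon_{k+3}$, the curve $V_{k+5}$ contains no graph over $\Delta_j$ either. Hence

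*the curve $Z_{4j+4}$ contains no holomorphic graph over $\Delta_j$.*

**Moving the ribbons.** For small $\epsilon_k$, the polynomial $F_{k+1}$ has a funnel by §2 a), and its strands lie in the interior of $Y_k$. Over $J$, let $(s'(x),t'(x))$ be the coordinates of the root (1) near $\sigma$. Fix a cutoff function $\chi(s)$ equal to $1$ near $0$.

If $\sigma$ is a strand of $P_k$, we replace the ribbon near $\sigma$ by $\{t=\chi(s)\,t'(x)\}$. If $\sigma$ is a strand of $P_{k+1}$, we replace it by
$$\{t=\chi(s)\,s\,t'(x)/s'(x)\},$$
which passes through both $\sigma$ and $\sigma'$. By (1) and the choice of $b_k$, the function $s'$ does not vanish and $t'/s'$ is small in $C^{k+1}$. So these modifications are as $C^{k+1}$-small as we wish.

Each tube of $Y_k$, with the new strands in it, is a smooth bundle of discs with marked points over $\mathbb R$. Such a bundle is trivial. So the new ribbons extend from $[-k,k]$ to the whole line, still interior to $Y_k$ and containing the strands of $F_{k+1}$.

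**Squeezing the tubes.** Fix an exhaustion of $D$ by compact sets $D_k$, with $\Delta_j\subset D_{4j+4}$. Choose $\delta_{k+1}>0$ with $\delta_{k+1}\deg F_{k+1}\le2^{-k}$. If $k+1=4j+4$, take it so small that no holomorphic graph over $\Delta_j$ stays within vertical distance $\delta_{k+1}$ of $Z_{k+1}$. This is possible by Montel's theorem.

Take $x_0>k+2$ so large that $T_{k+1}$ is defined and $Y_k=Y_0$ over $[x_0-1,\infty)$. There are an interval $I_{k+1}=[x_0,x_1]$ and a neighborhood $\Omega$ of $T_{k+1}|_{I_{k+1}}$ with the following property.

*If $E|_{I_{k+1}}\subset\Omega$, then $\hat E|_{D_{k+1}}$ lies within vertical distance $\delta_{k+1}$ of $Z_{k+1}$.*

Otherwise let $x_1\to\infty$ and shrink $\Omega$. The limit points of the offending sets lie in a set whose fibers for $x>x_0$ are those of $T_{k+1}$. The hull of this set over $D$ is contained in $Z_{k+1}$, which contradicts semicontinuity.

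In each tube the tree moves by isotopy inside a disc. So there is a smooth fiber-preserving embedding of $Y_k$ into itself which sends $Y_k|_{I_{k+1}}$ into $\Omega$, and which is the identity near the trees and outside $[x_0-1,x_1+1]$. We define $Y_{k+1}$ and $S_{k+1}$ as the images of $Y_k$ and of the new ribbons. This ends step $k$.

**Passing to the limit.** Over any compact interval the sequence $Y_k$ is stationary. So $Y=\bigcap Y_k$ is a pair of tubes. Over $[-k,k]$, the ribbons $S_{k+1}$ are as $C^{k+1}$-close to $S_k$ as we wish. So we may arrange that they converge smoothly on compact sets to a pair of embedded ribbons $S\subset Y$, one in each tube.

By the maximum principle $Z_k\subset\hat S_k$. Each $Z_k$ projects onto $D$, so by semicontinuity $\hat S|_D$ does too.

On the other hand, for $k\geq1$ the set $\hat Y|_{D_k}$ lies within vertical distance $\delta_k$ of $Z_k$. Hence it contains no graph over any $\Delta_j$. Moreover its fibers are covered by $\deg F_k$ discs of radius $\delta_k$, so they have empty interior. Now a nonconstant holomorphic disc over $D$ is either vertical or contains a graph over some $\Delta_j$. Therefore $\hat Y|_D$ has no analytic structure. By the reduction, the theorem is proved. ∎

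### c) Smooth tori

We finally prove the quantitative statement of the introduction. Fix $r>0$. Every disc of radius $r$ in $D$ contains one of finitely many discs $\Delta_j$. Take $k$ so large that $\hat Y_k$ contains no graph over any of them.

Let $c$ be the exponent of $(P_k,P_{k+1})$. All the previous exponents, including $1$, are integer multiples of $c$. So $F_k$ is a polynomial in $z$, $w$ and $\xi=e^{ic\zeta}$. Replace $\xi$ by the finite Blaschke product
$$\beta_N=\Big(\frac{2N+ic\zeta}{2N-ic\zeta}\Big)^N,$$
which converges to it locally uniformly. We get a curve $Z^N$ over $\overline D$.

Let $Y^N$ be obtained from $Y_k$ by multiplying the fiber over $x$ by $\beta_N(x)^{1/c}e^{-ix}$. Outside a compact interval, $Y^N=\{|w^2-\beta_N^{2/c}|\le1/2\}$. So it closes up smoothly over $z=1$, and is the vertical filling of two disjoint smooth 1-sheeted tori.

For large $N$ the boundary of $Z^N$ lies in $Y^N$. Indeed, letting $x\to\infty$ on the strands of $F_k$, we see that for $z=1$ and any $|\xi|=1$ the roots satisfy $|w^2-\xi^{2/c}|<1/2$. This persists for $z$ near $1$. Over the remaining compact interval the inclusion follows from the convergence of $\beta_N$.

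So the hull of $Y^N$ contains $Z^N$ and projects onto $\overline D$. By semicontinuity and Montel's theorem, for large $N$ it contains no graph over the chosen $\Delta_j$, hence none over a disc of radius $r$.
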